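\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tx}{\widetilde{\mathbf{x}}}
\newcommand{\tl}{\widetilde{\lambda}}

\title{A short proof of edge universality for correlation matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

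\begin{document}
\maketitle

\begin{abstract}
Consider an $M\times N$ data matrix $\tX$ with independent, centered, real
entries, where $N/M$ stays away from $0$, $1$ and $\infty$, and let $X$ be
the matrix obtained by scaling its columns to unit length. Pillai and Yin
proved that the extreme eigenvalues of the correlation matrix $X^\dagger X$
and of the covariance matrix $\tX^\dagger\tX$ have the same joint law on
the scale $N^{-2/3}$, up to polynomially small errors. We give a short
proof of their theorem, at both edges of the spectrum, by establishing a
stronger fact: when the two matrices are formed from the same data, their
extreme eigenvalues differ by at most $N^{-5/6+o(1)}$ with probability
tending to one. The proof combines a deterministic eigenvalue inequality
with one second moment computation. From random matrix theory it uses only
the local Marchenko--Pastur law and rigidity for matrices with independent
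entries.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof that the extreme eigenvalues of a sample
correlation matrix fluctuate like those of a sample covariance matrix. The
data form an $M\times N$ matrix $\tX=(\widetilde x_{ij})$ whose entries are
real, independent and satisfy
\begin{equation}\label{eq:model}
\widetilde x_{ij}=M^{-1/2}q_{ij},\qquad \E q_{ij}=0,\qquad \E q_{ij}^2=1,
\qquad \E|q_{ij}|^p\le\mu_p\quad(p\in\mathbb N),
\end{equation}
with constants $\mu_p$ that do not depend on $i,j,N$. For some fixed
$\theta>0$, the ratio $d=N/M$ obeys
\begin{equation}\label{eq:ratio}
\theta<d<\theta^{-1},\qquad |d-1|>\theta .
\end{equation}
Let $\tx_1,\dots,\tx_N$ be the columns of $\tX$, and let $X$ be the matrix
with columns $\tx_j/\|\tx_j\|_2$; a zero column is left unchanged. With
$\dagger$ denoting the transpose, the covariance and correlation matrices
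are
\[
S=\tX^\dagger\tX,\qquad R=X^\dagger X .
\]
Rescaling a column of $\tX$ by a positive constant does not affect $R$, so
the unit variance in \eqref{eq:model} is only a normalization. The setting
includes that of Pillai and Yin \cite{PY12}, where the entries have
subexponential tails and are identically distributed within each column.

Statisticians use $R$ in place of $S$ when the variables have no common
unit of measurement \cite{John01}. The cost is that the entries in a column
of $X$ are dependent. Jiang \cite{Jiang} found the almost sure limit of the
largest eigenvalue of $R$ by a comparison with $S$, based on the fact that
all the norms $\|\tx_j\|_2$ are close to one. These norms fluctuate on the
scale $N^{-1/2}$, however, and the extreme eigenvalues on the much finer
scale $N^{-2/3}$. The Tracy--Widom law for $R$ was proved by Bao, Pan and
Zhou \cite{BPZ} for symmetrically distributed entries, and by Pillai and
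Yin \cite{PY12} without symmetry. The argument of \cite{PY12} exchanges the
columns of $X$ for those of $\tX$ one at a time. It relies on a local law
for matrices with dependent entries and on a Green function comparison
criterion, both from \cite{PY14}, and it verifies the criterion through an
expansion indexed by set partitions.

Recent work treats much more general columns, assuming only that their
quadratic forms concentrate. Chen and Lyu \cite{CL} use Dyson Brownian
motion and Green function comparison. Ma, Fan and Misiakiewicz \cite{MFM}
verify the loop equations by which Bourgade and Huang characterize the Airy
point process, and recover the Tracy--Widom limit for correlation matrices
in their Example~1.4. Ma, Yu and Zhou \cite{MYZ} determine how larger
fluctuations of the column norms move the edge. Each of these approaches
needs a local law for dependent entries, followed by a mechanism that
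identifies the limiting distribution.

Our proof needs neither. We return to the direct comparison of $R$ with
$S$, and measure the perturbation relative to the distance from the
spectral edge. The only nonelementary input, Lemma~\ref{lem:local}, is a
standard statement about $S$ alone. No Green function of $R$ appears, and
no ensemble is interpolated with another.

To state the result, let $\lambda_1\ge\dots\ge\lambda_N$ and
$\tl_1\ge\dots\ge\tl_N$ be the eigenvalues of $R$ and $S$, and put
\[
\lambda_\pm=(1\pm\sqrt d)^2,\qquad n=\min\{M,N\}.
\]
Eigenvalues with index greater than $n$ vanish. The indices of the $k$
largest and the $k$ smallest nontrivial eigenvalues form the set
$J_k=\{1,\dots,k\}\cup\{n-k+1,\dots,n\}$.

\begin{theorem}[Edge universality]\label{thm:main}
Assume \eqref{eq:model} and \eqref{eq:ratio}. Fix $k\in\mathbb N$ and
$\eps,\delta>0$ with $2\eps+\delta<1/3$. There is an $N_0$ such that for
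all $N\ge N_0$,
\begin{equation}\label{eq:close}
\P\Bigl(\max_{\alpha\in J_k}|\lambda_\alpha-\tl_\alpha|>N^{-2/3-\eps}\Bigr)
\le N^{-\delta}.
\end{equation}
Consequently, for all $N\ge N_0$ and all $s_1,\dots,s_k\in\R$, possibly
depending on $N$,
\begin{equation}\label{eq:univ}
\begin{split}
&\P\bigl(N^{2/3}(\tl_\alpha-\lambda_+)\le s_\alpha-N^{-\eps}
   \text{ for all }\alpha\le k\bigr)-N^{-\delta}\\
&\qquad\le\P\bigl(N^{2/3}(\lambda_\alpha-\lambda_+)\le s_\alpha
   \text{ for all }\alpha\le k\bigr)\\
&\qquad\le\P\bigl(N^{2/3}(\tl_\alpha-\lambda_+)\le s_\alpha+N^{-\eps}
   \text{ for all }\alpha\le k\bigr)+N^{-\delta}.
\end{split}
\end{equation}
The same inequalities hold with $\lambda_{n+1-\alpha}$,
$\tl_{n+1-\alpha}$, $\lambda_-$ in place of $\lambda_\alpha$,
$\tl_\alpha$, $\lambda_+$.
\end{theorem}

The Tracy--Widom limit of $(\tl_1,\dots,\tl_k)$ is known
\cite[Corollary~1.2]{PY14}, and \eqref{eq:close} transfers it to $R$.

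\begin{corollary}
Suppose in addition that $N/M$ converges and that the $q_{ij}$ have
uniformly subexponential tails. For fixed $k$, the vector
\[
\left(\frac{M\lambda_\alpha-(\sqrt N+\sqrt M)^2}
{(\sqrt N+\sqrt M)(N^{-1/2}+M^{-1/2})^{1/3}}\right)_{1\le\alpha\le k}
\]
converges in law to the $k$-dimensional Tracy--Widom distribution of the
orthogonal class. The $k$ smallest nontrivial eigenvalues of $R$ likewise
have the same scaling limit as those of $S$.
\end{corollary}

\begin{remark}
Theorem~1.1 of \cite{PY12} asserts \eqref{eq:univ}, at both edges, for some
$\eps,\delta>0$. The explicit range of exponents and the bound
\eqref{eq:close} are by-products of our method. We do not claim that this
range is optimal.
\end{remark}

Section~\ref{sec:prelim} records the facts about $S$ that we use, and
Section~\ref{sec:sketch} describes the idea of the proof.
Section~\ref{sec:proof} derives the theorem from one trace estimate, which
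is proved in Section~\ref{sec:moments}. Positive constants $c,C$ may vary
from line to line and may depend on $\theta$ and the $\mu_p$.

\section{Preliminaries}\label{sec:prelim}

We write $\|A\|$ and $\|A\|_{\HS}$ for the operator and Hilbert--Schmidt
norms of a matrix. Inequalities between real symmetric matrices are meant
in the sense of quadratic forms. The following notation comes from
\cite{EKY}.

\begin{definition}[Stochastic domination]
Let $\xi$ be a complex random variable and $\Phi>0$ a deterministic number,
both depending on $N$. We write $\xi\prec\Phi$, or $\xi=O_\prec(\Phi)$, if
for all $\tau,L>0$ we have $\P(|\xi|>N^\tau\Phi)\le N^{-L}$ for large $N$.
The bound is always uniform in matrix indices and spectral parameters. For
deterministic $\xi$ it says that $|\xi|\le N^\tau\Phi$ for every $\tau>0$
and large $N$.
\end{definition}

By a union bound, $\prec$ is compatible with products of boundedly many
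factors, and with sums and maxima of polynomially many terms. Suppose that
$\Phi\ge N^{-C}$ and that $\xi$ has \emph{polynomially bounded moments},
that is, $\E|\xi|^p\le C_pN^{Cp}$ for every $p$. Then, for any
$\sigma$-field $\mathcal F$,
\begin{equation}\label{eq:cond}
\xi\prec\Phi\quad\Longrightarrow\quad
\E|\xi|\prec\Phi\quad\text{and}\quad
\E\bigl[\,|\xi|\bigm|\mathcal F\,\bigr]\prec\Phi .
\end{equation}
Indeed, the Cauchy--Schwarz inequality on the exceptional event gives
$\E|\xi|^p\prec\Phi^p$ for every $p$, and the inequalities of Jensen and
Markov then give \eqref{eq:cond}.

Let $G(z)=(S-z)^{-1}$ be the Green function of the \emph{covariance}
matrix. Let $m(z)$ be the Stieltjes transform of the Marchenko--Pastur law
with ratio $d$, including its atom at zero when $d>1$. It solves
\begin{equation}\label{eq:mp}
dz\,m^2+(z+d-1)\,m+1=0 .
\end{equation}
From now on
\[
E\in\{\lambda_-,\lambda_+\},\qquad \eta=N^{-2/3},\qquad
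\bD=\{E+\ii y:\ \eta\le|y|\le1\}.
\]
By \eqref{eq:ratio} we have $c\le E\le C$. The argument is the same for
both values of $E$.

\begin{lemma}[Local law and rigidity for independent entries]
\label{lem:local}
Assume \eqref{eq:model} and \eqref{eq:ratio}. For $z=E+\ii y$ with
$\eta\le y\le1$, and for all $i,j$,
\begin{equation}\label{eq:local}
G_{ij}(z)-m(z)\mathbf 1_{i=j}\prec\sqrt{\frac{\im m(z)}{Ny}}+\frac1{Ny}.
\end{equation}
For each fixed $\alpha\in\mathbb N$,
\begin{equation}\label{eq:rigid}
\tl_\alpha-\lambda_+\prec N^{-2/3},\qquad
\tl_{n+1-\alpha}-\lambda_-\prec N^{-2/3}.
\end{equation}
\end{lemma}

These are special cases of Theorems~2.4 and~2.10 of \cite{BEKYY}, applied
to $d^{-1/4}\tX$. For \eqref{eq:rigid}, note that the classical locations
of these eigenvalues lie within $O(N^{-2/3})$ of $\lambda_\pm$, since the
limiting density vanishes like a square root there. For subexponential
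entries see also \cite[Theorems~3.1 and~3.3]{PY14}.

The discriminant of \eqref{eq:mp} is $(z-\lambda_-)(z-\lambda_+)$, so on
$\bD$ we have $m=(1-d-z)/(2dz)+O(|y|^{1/2})$. Hence $|m|\le C$ and
$|\im m|\le C|y|^{1/2}$, and then \eqref{eq:mp} forces $|m|\ge c$. Complex
conjugation takes care of $y<0$. Thus \eqref{eq:local} gives, for all
$z=E+\ii y\in\bD$,
\begin{equation}\label{eq:input}
G_{ij}(z)-m(z)\mathbf 1_{i=j}\prec N^{-1/3},\qquad
\im G_{ii}(z)\prec|y|^{1/2},\qquad c\le|m(z)|\le C .
\end{equation}
We use the local law only in this form.

\section{Key ideas and proof sketch}\label{sec:sketch}

The normalization of the columns is encoded in the diagonal matrix
\[
\Delta=\operatorname{diag}(\Delta_1,\dots,\Delta_N),\qquad
\Delta_j=\|\tx_j\|_2^2-1=\frac1M\sum_{r=1}^M(q_{rj}^2-1).
\]
The summands are independent and centered, so the Marcinkiewicz--Zygmund
inequality gives $\E|\Delta_j|^p\le C_pN^{-p/2}$ for all $p$. Therefore
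\begin{equation}\label{eq:Delta}
\|\Delta\|\prec N^{-1/2}.
\end{equation}
When $\|\Delta\|<1$ we have
\begin{equation}\label{eq:RS}
R=(I+\Delta)^{-1/2}S\,(I+\Delta)^{-1/2}.
\end{equation}

The norm of $\Delta$ is too large for Weyl's inequality to be useful. But
an eigenvector of $S$ whose eigenvalue is far from $E$ should have little
influence on the eigenvalues near $E$. We therefore discount each
eigenvector by its distance to the edge, and define
\begin{equation}\label{eq:rho}
H=|S-E|+\eta,\qquad \rho=\bigl\|H^{-1/2}\Delta H^{-1/2}\bigr\|,
\end{equation}
where the absolute value is taken in the sense of functional calculus. The
proof has three steps.
\begin{enumerate}
\item[(i)] By the min--max principle, the normalization moves $\tl_\alpha$
by at most $C\rho\,(|\tl_\alpha-E|+\eta)$ (Lemma~\ref{lem:pert}). Any
polynomially small bound on $\rho$ will therefore prove the theorem.
\item[(ii)] We cut the spectrum into dyadic shells around $E$. Blocks of
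$\Delta$ at large scales are controlled by \eqref{eq:Delta}, and the others
by traces $\tr(\Delta\im G(z)\,\Delta\im G(z'))$ (Lemma~\ref{lem:rho}).
\item[(iii)] The off-diagonal terms of such a trace have the form
$\Delta_i\Delta_jG_{ij}(z)G_{ij}(z')$ and are of size at most $N^{-5/3}$.
Since $\Delta_i$ and $\Delta_j$ are centered, averaging over the columns
$i$ and $j$ gains a factor $N^{-1/3}$ from each (Lemma~\ref{lem:two}). Only
here do we have to deal with the dependence between $\Delta$ and $S$.
\end{enumerate}

Each step has antecedents. Step (i) is a variant of the relative
perturbation bound of Veseli\'c and Slapni\v car \cite{VS} for indefinite
matrices. In step (ii), the idea of bounding matrix elements in an
eigenbasis by a trace with two resolvents is taken from the work of
Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES} on eigenstate
thermalization. Fan, Stone, Yang and Yin \cite{FSYY} use such traces to
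control the displacement of edge eigenvalues in a block matrix model. Step
(iii) is a simple instance of the expansion in minors that underlies
fluctuation averaging \cite{EKY}. It takes the place of the comparison of
the moments of $X$ and $\tX$ in \cite{PY12}.

\section{Proof of the main result}\label{sec:proof}

We begin with the deterministic step.

\begin{lemma}\label{lem:pert}
If $\|\Delta\|<1$ and $\lambda_1\rho\le1$, then for every
$1\le\alpha\le N$,
\[
|\lambda_\alpha-\tl_\alpha|\le\lambda_1\rho\,\bigl(|\tl_\alpha-E|+\eta\bigr).
\]
\end{lemma}

\begin{proof}
Put $t=\lambda_\alpha\in[0,\lambda_1]$ and $r=\lambda_1\rho$. By
\eqref{eq:RS},
\[
(I+\Delta)^{1/2}(R-t)(I+\Delta)^{1/2}=(S-t\Delta)-t .
\]
The $\alpha$th largest eigenvalue of $R-t$ is zero. By Sylvester's law of
inertia the same holds for the right-hand side, so $t$ is the $\alpha$th
largest eigenvalue of $S-t\Delta$. The definition of $\rho$ gives
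$-\rho H\le\Delta\le\rho H$, and therefore
\[
f_-(S)\le S-t\Delta\le f_+(S),\qquad
f_\pm(x)=x\pm r\bigl(|x-E|+\eta\bigr).
\]
Since $r\le1$, both functions $f_\pm$ are nondecreasing, so the $\alpha$th
largest eigenvalue of $f_\pm(S)$ is $f_\pm(\tl_\alpha)$. The min--max
principle now yields $f_-(\tl_\alpha)\le t\le f_+(\tl_\alpha)$.
\end{proof}

To estimate $\rho$ we use, for $y>0$, the positive definite matrices
\begin{equation}\label{eq:A}
A(y)=\frac{G(E+\ii y)-G(E-\ii y)}{2\ii}=y\bigl((S-E)^2+y^2\bigr)^{-1}.
\end{equation}
The following estimate is proved in Section~\ref{sec:moments}.

\begin{lemma}\label{lem:trace}
Uniformly in $y,y'\in[\eta,1]$,
\[
\E\tr\bigl(\Delta A(y)\Delta A(y')\bigr)\prec\sqrt{yy'}+N^{-1/3}.
\]
\end{lemma}

\begin{lemma}\label{lem:rho}
We have $\E\rho^2\prec N^{-1/3}$.
\end{lemma}

\begin{proof}
For integers $a\ge0$, let $y_a=2^a\eta$ and let $P_a$ be the spectral
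projection of $H$ for the interval $[y_a,2y_a)$. These projections are
mutually orthogonal and sum to $I$. For unit vectors $u,v$,
\[
\bigl|\langle u,H^{-1/2}\Delta H^{-1/2}v\rangle\bigr|
\le\sum_{a,b\ge0}\|P_au\|_2\,\|P_bv\|_2\,
\frac{\|P_a\Delta P_b\|}{\sqrt{y_ay_b}} .
\]
Since $\sum_{a,b}\|P_au\|_2^2\|P_bv\|_2^2=1$, the Cauchy--Schwarz
inequality gives
\begin{equation}\label{eq:blocks}
\rho^2\le\sum_{a,b\ge0}\frac{\|P_a\Delta P_b\|^2}{y_ay_b}.
\end{equation}

Consider first the pairs with $y_ay_b>\eta$. Grouping them by $\ell=a+b$,
we see that they contribute at most
\[
\frac{\|\Delta\|^2}{\eta^2}\sum_{\ell:\,2^\ell>1/\eta}(\ell+1)2^{-\ell}
\le\frac{C\|\Delta\|^2\log N}{\eta}.
\]
By \eqref{eq:Delta} and \eqref{eq:cond}, the expectation of this is
$O_\prec(N^{-1/3})$.

There remain $O((\log N)^2)$ pairs with $y_ay_b\le\eta$. For these,
$y_a,y_b\in[\eta,1]$ and $\sqrt{y_ay_b}\le N^{-1/3}$. On the range of $P_a$
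we have $|S-E|\le2y_a$, so \eqref{eq:A} shows that $P_a\le5y_aA(y_a)$. On
positive semidefinite matrices, $(B,B')\mapsto\tr(\Delta B\Delta B')$ is
nondecreasing in each argument. Hence
\[
\frac{\|P_a\Delta P_b\|^2}{y_ay_b}
\le\frac{\|P_a\Delta P_b\|_{\HS}^2}{y_ay_b}
=\frac{\tr(\Delta P_a\Delta P_b)}{y_ay_b}
\le25\tr\bigl(\Delta A(y_a)\Delta A(y_b)\bigr).
\]
By Lemma~\ref{lem:trace}, each of these terms has expectation
$O_\prec(N^{-1/3})$. Summing in \eqref{eq:blocks} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\tau>0$ by $2\eps+\delta+6\tau=1/3$, and let $N$ be large. For each
of the two values of $E$, Lemma~\ref{lem:rho} and Markov's inequality give
\[
\P\bigl(\rho>N^{-\eps-2\tau}\bigr)\le N^{2\eps+4\tau}N^{-1/3+\tau}
=N^{-\delta-\tau}.
\]
Combining this with \eqref{eq:rigid} and \eqref{eq:Delta}, we find an event
$\Omega$ with $\P(\Omega^c)\le N^{-\delta}$ on which
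$\rho\le N^{-\eps-2\tau}$ for both values of $E$, $\|\Delta\|\le1/2$, and
\[
|\tl_\alpha-\lambda_+|+|\tl_{n+1-\alpha}-\lambda_-|\le N^{-2/3+\tau}
\qquad(1\le\alpha\le k).
\]
On $\Omega$, \eqref{eq:RS} gives $\lambda_1\le2\tl_1\le C$, so that
$\lambda_1\rho\le1$. Apply Lemma~\ref{lem:pert} with $E=\lambda_+$ to the
first $k$ indices in $J_k$, and with $E=\lambda_-$ to the last $k$. We
obtain, on $\Omega$,
\[
\max_{\alpha\in J_k}|\lambda_\alpha-\tl_\alpha|
\le CN^{-\eps-2\tau}N^{-2/3+\tau}\le N^{-2/3-\eps},
\]
which proves \eqref{eq:close}. It follows that on $\Omega$ the first event
in \eqref{eq:univ} implies the second, and the second implies the third.
Since $\Omega$ does not depend on $s_1,\dots,s_k$, this proves
\eqref{eq:univ} with $N_0$ independent of these numbers. The same two
implications hold at the lower edge.
\end{proof}

\section{Moment computations}\label{sec:moments}

It remains to prove Lemma~\ref{lem:trace}. We deduce it from an estimate
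for a single pair of columns.

\begin{lemma}\label{lem:two}
Uniformly in $i\ne j$ and $z,z'\in\bD$,
\[
\E\bigl[\Delta_i\Delta_jG_{ij}(z)G_{ij}(z')\bigr]\prec N^{-7/3}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
The matrices $A(y)$ are symmetric, so
\[
\tr\bigl(\Delta A(y)\Delta A(y')\bigr)
=\sum_i\Delta_i^2A_{ii}(y)A_{ii}(y')
+\sum_{i\ne j}\Delta_i\Delta_jA_{ij}(y)A_{ij}(y').
\]
By \eqref{eq:input} and \eqref{eq:Delta}, the first sum is
$O_\prec(\sqrt{yy'})$. So is its expectation, by \eqref{eq:cond} and the
bound $\|A(y)\|\le\eta^{-1}$. By \eqref{eq:A}, the expectation of each term
of the second sum is a linear combination, with coefficients $\pm1/4$, of
four expectations of the kind in Lemma~\ref{lem:two}. The second sum thus
has expectation $O_\prec(N^2N^{-7/3})=O_\prec(N^{-1/3})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Let $Y$ be the matrix $\tX$ with the columns $i$ and $j$ removed, and let
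$\E_Y$ denote conditional expectation given $Y$. Define
\[
\mG=(YY^\dagger-z)^{-1},\qquad w=\tx_i^\dagger\mG\tx_j,\qquad
g_l=\frac{-1}{z+z\,\tx_l^\dagger\mG\tx_l}\quad(l=i,j).
\]
A prime will indicate that $z$ is replaced by $z'$. Given $Y$, the
variables $\Delta_l$, $g_l$ and $g_l'$ are functions of $\tx_l$ alone.

\medskip\noindent\emph{Step 1: separating the two columns.}
Schur's complement formula and the identity
$Y(Y^\dagger Y-z)^{-1}Y^\dagger=I+z\mG$ give
\begin{equation}\label{eq:schur}
\begin{pmatrix}G_{ii}&G_{ij}\\ G_{ij}&G_{jj}\end{pmatrix}^{-1}
=\begin{pmatrix}1/g_i&-zw\\ -zw&1/g_j\end{pmatrix}.
\end{equation}
The same formula shows that $g_i$ is a diagonal entry of the Green function
of the data with column $j$ removed, and likewise for $g_j$. Hence $|g_i|$,
$|g_j|$, $\|G\|$ and $\|\mG\|$ are all at most $\eta^{-1}$. As a result,
every variable to which we apply \eqref{eq:cond} below has polynomially
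bounded moments.

Inverting the $2\times2$ matrix on the left of \eqref{eq:schur}, we find
\[
g_i=G_{ii}-\frac{G_{ij}^2}{G_{jj}},\qquad
g_j=G_{jj}-\frac{G_{ij}^2}{G_{ii}},\qquad
zw=\frac{G_{ij}}{G_{ii}G_{jj}-G_{ij}^2},
\]
and the product of these three quantities is
$G_{ij}-G_{ij}^3/(G_{ii}G_{jj})$. By \eqref{eq:input},
\begin{equation}\label{eq:three}
g_l-m\prec N^{-1/3},\qquad w\prec N^{-1/3},\qquad
G_{ij}=zg_ig_jw+O_\prec(N^{-1}).
\end{equation}
Since $G_{ij}\prec N^{-1/3}$ and $\Delta_i\Delta_j\prec N^{-1}$, it follows
that
\[
\Delta_i\Delta_jG_{ij}G_{ij}'
=zz'\,(\Delta_ig_ig_i')(\Delta_jg_jg_j')\,ww'+O_\prec(N^{-7/3}).
\]
The matrix $\mG'$ equals its transpose, so
$ww'=\tr(\mG\,\tx_j\tx_j^\dagger\,\mG'\,\tx_i\tx_i^\dagger)$. Using the
independence of $\tx_i$, $\tx_j$ and $Y$, and \eqref{eq:cond} for the error
term, we arrive at
\begin{equation}\label{eq:factor}
\E\bigl[\Delta_i\Delta_jG_{ij}G_{ij}'\bigr]
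=zz'\,\E\tr(\mG K_j\mG'K_i)+O_\prec(N^{-7/3}),\qquad
K_l=\E_Y\bigl[\Delta_lg_lg_l'\,\tx_l\tx_l^\dagger\bigr].
\end{equation}

\medskip\noindent\emph{Step 2: averaging over one column.}
We claim that
\begin{equation}\label{eq:K}
\|K_l\|\prec N^{-11/6}\qquad(l=i,j).
\end{equation}
Write
\[
K_l=mm'\,\E\bigl[\Delta_l\tx_l\tx_l^\dagger\bigr]
+\E_Y\bigl[\xi\,\tx_l\tx_l^\dagger\bigr],\qquad
\xi=\Delta_l(g_lg_l'-mm').
\]
The $(a,b)$ entry of $\E[\Delta_l\tx_l\tx_l^\dagger]$ is
\[
\frac1{M^2}\sum_{r=1}^M\E\bigl[(q_{rl}^2-1)q_{al}q_{bl}\bigr]
=\mathbf 1_{a=b}\,\frac{\E q_{al}^4-1}{M^2},
\]
because unless $a=b=r$ one of the three centered factors is independent of
the other two. So the first term of $K_l$ has norm $O(N^{-2})$.

For the second term, \eqref{eq:Delta} and \eqref{eq:three} give
$\xi\prec N^{-5/6}$. Expanding the fourth power and using \eqref{eq:model},
we have $\E|\langle u,\tx_l\rangle|^4\le CN^{-2}$ for every deterministic
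unit vector $u\in\C^M$. As $\tx_l$ is independent of $Y$, H\"older's
inequality with exponents $2,4,4$ yields
\[
\bigl\|\E_Y[\xi\,\tx_l\tx_l^\dagger]\bigr\|
\le\sup_{\|u\|_2=\|v\|_2=1}
\E_Y\bigl[\,|\xi|\,|\langle u,\tx_l\rangle|\,|\langle v,\tx_l\rangle|\,\bigr]
\le\frac CN\bigl(\E_Y|\xi|^2\bigr)^{1/2}\prec N^{-11/6},
\]
where the last step is \eqref{eq:cond}. This proves \eqref{eq:K}.

\medskip\noindent\emph{Step 3: conclusion.}
The vectors $\tx_i$ and $\tx_j$ have covariance $M^{-1}I$ and are
independent of each other and of $Y$. By \eqref{eq:three} and
\eqref{eq:cond},
\[
\|\mG\|_{\HS}^2=M^2\,\E_Y|w|^2\prec N^{4/3},
\]
and the same holds for $\mG'$. Together with \eqref{eq:K}, this gives
\[
\bigl|\tr(\mG K_j\mG'K_i)\bigr|
\le\|\mG\|_{\HS}\|\mG'\|_{\HS}\|K_i\|\|K_j\|
\prec N^{4/3}N^{-11/3}=N^{-7/3}.
\]
Taking the expectation by \eqref{eq:cond} and inserting the result into
\eqref{eq:factor} completes the proof.
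\end{proof}

\end{document}
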